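# THE DECIDABILITY BORDER FOR LATTICE ORDERED GROUPS OF CONTINUOUS FUNCTIONS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the locally compact Polish spaces $X$ for which the $\ell$-group $C(X)$, or the lattice of closed subsets of $X$, has a hereditarily undecidable theory. They are the spaces of infinite width, where width is a topological version of tree-width. For each $k$, the spaces of width at most $k$ have a decidable theory. For compact $X$ we also determine when the lattice interprets arithmetic.

## Contents

1. Introduction
2. Linked sets and width
3. Translating into the binary tree
4. Coding relations by closed sets
5. Interpretability of arithmetic
6. Applications

## 1. Introduction

We locate the border between decidability and undecidability for the $\ell$-groups $C(X)$ of continuous real functions and the lattices $L(X)$ of closed sets, where $X$ is a locally compact Polish space. One invariant describes it. Call $W\subseteq X$ *linked* if
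$$|A\cap B|\geq\min(|W\cap A|,|W\cap B|)$$
whenever $A,B$ are closed sets that cover $X$ and have finite intersection. The *width* $w(X)$ is the supremum of the sizes of the finite linked sets. The results are the following.

(1) For every $k$, the common theory of all $C(X)$ with $w(X)\leq k$ is decidable. For a class of spaces of unbounded width the theory is hereditarily undecidable, that is, it has no decidable subtheory. The same holds for $L(X)$. See 3.4 and 4.2.

(2) A space has finite width if and only if it contains no continuum of convergence and omits some finite wall. This happens exactly when $L(X)$ is interpretable, with parameters, in the monadic structure of the binary tree. In particular such an interpretation exists whenever $C(X)$ is decidable. See 4.3.

(3) For compact $X$, the lattice $L(X)$ interprets $(\mathbb N,+,\cdot)$ if and only if $X$ has an infinite linked subset. It then interprets second order arithmetic. So there are three kinds of compacta, and the middle kind is hereditarily undecidable without interpreting arithmetic. See 5.2 and 6.5.

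(4) The theory of all dendrites is decidable, and so is $C(X)$ for the Sierpiński gasket. The homogeneous compacta with decidable $C(X)$ are the finite sets, the Cantor set and the finite disjoint unions of circles. The Mandelbrot set $M$ is locally connected if and only if the theory of $C(\partial M)$ has a decidable subtheory. See section 6.

Grzegorczyk [Grzego1951] interpreted arithmetic in $L(\mathbb R^n)$ for $n\geq2$. Henson, Jockusch, Rubel and Takeuti [HJRT1977] obtained second order arithmetic for these and many other spaces, which may include individual examples mentioned below. Rabin [Rabin1969] proved decidability for the line and the Cantor set. Tressl [Tressl2016a] reduced the theory of $C(X)$ to that of $L(X)$, and reports a similar earlier announcement by Shen and Weispfenning. In the examples of [Tressl2016b] the dividing line is essentially dimension one. Kudinov and Selivanov [KudSel2017] point out that the border for these lattices is not understood in general. The exact criteria (1)–(3) appear to be new.

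Item (1) is a topological counterpart of the theorems of Courcelle [Courcelle1990] and Seese [Seese1991] on graphs, and we use the grid theorem of Robertson and Seymour. Linked sets, the splitting step in 2.5 and the free sets in 5.2 are adapted from graph minor theory, see [Reed1997] and [RobSey1991]. Comparing finite sets by means of connected sets goes back to Grzegorczyk. Section 5 uses the composition method of [Shelah1975], and its last step adapts a shuffling argument from [KaRuBa2008].

## 2. Linked sets and width

A **space** is a nonempty locally compact Polish space. We write $X^+=X\cup\{\infty\}$ for the one point compactification, with $\infty$ isolated if $X$ is compact, and we fix a metric on it. A **Peano continuum** is a locally connected continuum. Finite graphs are identified with their geometric realisations. A **copy** of a graph is a subspace homeomorphic to it.

**2.1. Definition.** A **separation** of $X$ is a pair $(A,B)$ of closed sets, its **sides**, such that $A\cup B=X$ and $A\cap B$ is finite. Its **order** is $|A\cap B|$. A set $W\subseteq X$ is **linked** in $X$ if every separation has order at least $\min(|W\cap A|,|W\cap B|)$. The **width** $w(X)$ is the supremum of the sizes of the finite linked sets.

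A set is linked if and only if all its finite subsets are. A set that is linked in a closed subspace of $X$ is linked in $X$, and a set that is linked in $X$ is linked in $X^+$.

**2.2. *Examples.***

(i) $w(\mathbb R)=2$. A compactum has width $1$ if and only if it is totally disconnected.

(ii) A set that is contained in one side of every separation is linked.

(iii) A **continuum of convergence** in $X$ is a continuum $K\subseteq X$ with more than one point that is the Hausdorff limit of pairwise disjoint continua $K_n\subseteq X\setminus K$. Given a separation $(A,B)$, almost all $K_n$ miss $A\cap B$ and therefore lie in one side. So $K$ lies in one side, and $K$ is an infinite linked set.

(iv) The **wall** $\Gamma_r$ is the graph on the vertices $(i,j)$, $1\leq i\leq r$, $1\leq j\leq 2r$, with all edges $(i,j)(i,j+1)$ and with the edges $(i,j)(i+1,j)$ for $i+j$ even. It is connected, planar and of maximum degree at most $3$. Let $H_i$ be its $i$-th row. Let $V_j$ be the subgraph induced on the vertices with second coordinate $2j-1$ or $2j$. The $H_i$ are disjoint continua, so are the $V_j$, and each $H_i$ meets each $V_j$.

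Choose $w_i\in H_i\cap V_i$. These $r$ points form a linked set. Otherwise, for a separation $(A,B)$ witnessing the failure, some $H_i$ with $w_i\in A$ and some $V_j$ with $w_j\in B$ miss $A\cap B$. Then $H_i\subseteq A\setminus B$ and $V_j\subseteq B\setminus A$, which is impossible. Thus $w(\Gamma_r)\geq r$.

**2.3. Facts used below.** The following can be found in [Nadler1992].

(T1) The subcontinua of a compactum form a compact space in the Hausdorff metric.

(T2) Each component of a compactum is an intersection of clopen sets.

(T3) If $N$ is a proper closed subset of a continuum, then every component of $N$ meets the boundary of $N$.

(T4) A continuum that is not locally connected contains a continuum of convergence.

(T5) In a Peano continuum, components of open sets are open and arcwise connected.

Besides Menger's theorem we need two facts on finite graphs, from [RobSey1986a] and [RobSey1986b]; see also [Diestel2017].

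(G1) If $G$ has tree-width less than $t$ and $W$ is a set of vertices, then $G$ has a separation of order at most $t$ with at least $|W|/3$ points of $W$ in each side.

(G2) If $\Delta$ is planar of maximum degree at most $3$, then every graph of sufficiently large tree-width contains a subdivision of $\Delta$.

**2.4. Lemma.** *Suppose $X$ has no infinite linked subset. Then for all $x\neq y$ in $X^+$ there is a separation $(A,B)$ of $X^+$ with $x\notin B$ and $y\notin A$.*

*Proof.* Suppose there is none for $x,y$. Take finitely many separations of $X^+$. Each choice of one side from each of them has a closed intersection $Z$. These sets cover $X^+$, and two that come from different choices have finite intersection.

If no $Z$ contains a continuum through $x$ and $y$, then by (T2) each $Z$ is a disjoint union of closed sets $Z',Z''$ with $y\notin Z'$ and $x\notin Z''$. Then $(\bigcup Z',\bigcup Z'')$ is a separation of the excluded kind. So some continuum through $x$ and $y$ lies in one side of each of the given separations.

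By (T1) there is a continuum $K\ni x,y$ that lies in one side of every separation of $X^+$. A separation of $X$ becomes a separation of $X^+$ when $\infty$ is added to both sides. Hence $K\setminus\{\infty\}$ is an infinite linked subset of $X$. □

By compactness it follows that every point of such a space has arbitrarily small neighbourhoods with finite boundary. In particular $\dim X\leq1$.

**2.5. Proposition.** *Let $w(X)\leq k$. Then there are closed sets $Y_s\subseteq X^+$ and subsets $W_s\subseteq Y_s$ of size at most $k+2$, for $s\in2^{<\omega}$, such that:*

(D1) *$Y_\emptyset=X^+$ and $Y_s=Y_{s0}\cup Y_{s1}$.*

(D2) *$Y_{s0}\cap Y_{s1}\subseteq W_{s0}\cap W_{s1}$, and $W_s\cap Y_{si}\subseteq W_{si}$ for $i=0,1$.*

(D3) *For each $\xi\in2^\omega$ the set $\bigcap_nY_{\xi|n}$ has at most one point.*

*Proof.* By 2.4 and the Lindelöf property there are separations $(A^n,B^n)$ of $X^+$, $n\in\mathbb N$, such that the open sets $(X^+\setminus B^n)\times(X^+\setminus A^n)$ cover all pairs of distinct points. Form a list from this sequence by inserting, before each $(A^n,B^n)$, the separations $(X^+,\{x\})$ for $x\in A^n\cap B^n$.

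We recursively assign to each node $s$ a separation $(A_s,B_s)$ of $X^+$, and put $Y_{s0}=Y_s\cap A_s$ and $Y_{s1}=Y_s\cap B_s$. Let $V_s$ be the set of points of $Y_s\cap X$ that lie in $A_t\cap B_t$ for some proper initial segment $t$ of $s$. We maintain $|V_s|\leq k+1$.

(a) If $|V_s|\leq k$, assign to $s$ the next entry of the list along the path to $s$. An entry $(X^+,\{x\})$ adds at most one point to $V_s$. An entry $(A^n,B^n)$ adds none, because the points of $A^n\cap B^n$ have been dealt with before.

(b) If $|V_s|=k+1$, then $V_s$ is not linked. Take a separation $(A,B)$ of $X$ with $|A\cap B|<\min(|V_s\cap A|,|V_s\cap B|)$, add $\infty$ to both sides, and assign the result to $s$. Then
$$|V_{s0}|\leq|V_s\setminus B|+|A\cap B|<|V_s|,$$
and symmetrically $|V_{s1}|<|V_s|$.

Put $W_s=V_s\cup(Y_s\cap\{\infty\})$. Then (D1) and (D2) hold. Case (b) never occurs twice in a row, so the whole list is used along every branch $\xi$. Hence $\bigcap_nY_{\xi|n}$ lies in one side of each $(A^n,B^n)$, which gives (D3). □

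Next we identify the obstructions to finite width.

**2.6. Lemma.** *Let $Y$ be a compactum without a continuum of convergence, and let $W\neq\emptyset$ be linked in $Y$. Then $W$ lies in one component $Q$ of $Y$. Moreover $Q$ is a Peano continuum and $W$ is linked in $Q$.*

*Proof.* By (T2), two points in different components do not form a linked set. By (T4), $Q$ is locally connected. It remains to extend a given separation $(A,B)$ of $Q$ to a separation of $Y$ of the same order.

For each $\varepsilon>0$, only finitely many components of $Y$ have diameter at least $\varepsilon$. Otherwise a sequence of them converges to a nondegenerate continuum, which meets at most one of them and is therefore a continuum of convergence.

Choose clopen sets $Y=N_0\supseteq N_1\supseteq\dots$ with intersection $Q$. Let $\delta_n$ be the supremum of the diameters of the components of $N_n\setminus N_{n+1}$ (or $0$ if this set is empty). Then $\delta_n\to0$. By (T2) we can partition $N_n\setminus N_{n+1}$ into finitely many clopen sets of diameter at most $\delta_n+1/(n+1)$. This partitions $Y\setminus Q$ into clopen sets $U_j$. If there are infinitely many, their diameters tend to $0$ and they accumulate only in $Q$.

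Add $U_j$ to $A$ if $\operatorname{dist}(U_j,A)\leq\operatorname{dist}(U_j,B)$, and to $B$ otherwise. A limit $x$ of points from distinct sets added to $A$ satisfies $x\in Q$ and $\operatorname{dist}(x,A)\leq\operatorname{dist}(x,B)$, so $x\in A$. The same holds for $B$. The enlarged sets are therefore closed, and their intersection is $A\cap B$. □

**2.7. Lemma.** *Let $W$ be a finite linked subset of a Peano continuum $Q$. Then there is a finite graph $G$ with $W\subseteq G\subseteq Q$ in which $W$ is linked.*

*Proof.* Consider a tuple $s\in Q^d$ with $0\leq d<|W|$, and let $S$ be its set of entries. For any two points of $W\setminus S$ in the same component of $Q\setminus S$, choose an arc joining them in $Q\setminus S$. Take $\varepsilon_s>0$ such that these arcs and the points of $W\setminus S$ have distance greater than $2\varepsilon_s$ from $S$.

By compactness there is a finite set $\Sigma$ of such tuples with the following property: every tuple of length less than $|W|$ is coordinatewise within $\varepsilon_s$ of some $s\in\Sigma$ of the same length. Let $\varepsilon=\min_{s\in\Sigma}\varepsilon_s$.

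*Claim.* There is a finite graph $G$ with $W\subseteq G\subseteq Q$ such that the ends of each arc $\alpha$ chosen for some $s\in\Sigma$ are joined by a path in $G$ inside the $\varepsilon$-neighbourhood of $\alpha$.

Start with $G=W$ and treat the arcs $\alpha:[0,1]\to Q$ one at a time. Since $G$ is compact and locally connected, we can cut $[0,1]$ into finitely many closed intervals $I$ so short that any two points of $G\cap\alpha(I)$ are joined in $G$ by a path of diameter less than $\varepsilon$. From each $I$ that meets $\alpha^{-1}(G)$, take the first and the last point of $I\cap\alpha^{-1}(G)$. List these as $0=t_0<\dots<t_l=1$. Two consecutive ones either lie in a common $I$, or bound a subarc of $\alpha$ that meets $G$ only in its ends. Adding these subarcs to $G$ yields a finite graph with the required path. This proves the claim.

Suppose $(A,B)$ is a separation of $G$ of order $d<\min(|W\cap A|,|W\cap B|)$. Choose $s\in\Sigma$ of length $d$ within $\varepsilon_s$ of an enumeration of $A\cap B$, and let $S$ be its set of entries. Then $W\cap A\cap B\subseteq S$.

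No component of $Q\setminus S$ meets both $W\cap A$ and $W\cap B$. Otherwise the claim gives a path in $G$ from $A$ to $B$ that stays at distance greater than $\varepsilon_s$ from $S$, and so misses $A\cap B$.

Let $A^*$ be the union of $S$ and the components of $Q\setminus S$ that meet $W\cap A$. Let $B^*$ be the union of $S$ and the other components. By (T5), $(A^*,B^*)$ is a separation of $Q$ of order at most $d$. It satisfies $W\cap A\subseteq A^*$ and $W\cap B\subseteq B^*$, which contradicts the assumption on $W$. □

**2.8. Theorem.** *For every finite planar graph $\Delta$ of maximum degree at most $3$ there is $n$ with the following properties.*

(i) *Every space of width at least $n$ contains a continuum of convergence or a copy of $\Delta$.*

(ii) *Every Peano continuum of width at least $n$ contains a copy of $\Delta$.*

*Proof.* By (G1), a finite graph with a linked set of size $n$ has tree-width at least $n/3-1$, after subdividing so that the set consists of vertices. By (G2) we can choose $n\geq1$ such that every such graph contains two disjoint copies of $\Delta$. Now (ii) follows from 2.7.

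For (i), let $w(X)\geq n$. If $X^+$ has no continuum of convergence, then by 2.6 and 2.7 it contains two disjoint copies of $\Delta$. One of them avoids $\infty$.

Otherwise let $K=\lim K_m$ be a continuum of convergence in $X^+$. Take $x\in K\cap X$ and a closed ball $N$ around $x$ with $\infty\notin N$ and $K\not\subseteq N$. Choose $x_m\in K_m$ converging to $x$. By (T3), for large $m$ the component of $x_m$ in $K_m\cap N$ reaches the boundary of $N$. A subsequence of these components converges to a continuum of convergence in $X$. □

## 3. Translating into the binary tree

We regard $C(X)$ as a structure for $\{+,\leq\}$ and $L(X)$ as a structure for $\{\subseteq,\emptyset\}$. Points are the atoms of $L(X)$. Open sets, closures and connectedness can be expressed in $L(X)$, and so can the condition $w(X)\leq k$ for each fixed $k$.

Item (ii) of the next proposition is a special case of [Tressl2016a, Theorem 3.8]. We include a short proof.

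**3.1. Proposition.**

(i) *$L(X)$ is interpretable in $C(X)$, by formulas that do not depend on $X$.*

(ii) *There is a computable map $\sigma\mapsto\sigma^*$ on sentences such that $C(X)\models\sigma\iff L(X)\models\sigma^*$ for all $X$.*

*Proof.* (i) Closed sets are zero sets, so it suffices to define inclusion of zero sets. Let $\psi(f,u,v)$ be the formula
$$\exists h\ \big(|h-f|\wedge|u|=0\ \ \&\ \ |h|\wedge|v|=0\big).$$
By Tietze's theorem it holds if and only if $f$ vanishes on $\overline{\{u\neq0\}}\cap\overline{\{v\neq0\}}$. Every singleton is such an intersection: at a non-isolated point use alternate members of a shrinking sequence of annuli. Hence $\{f=0\}\subseteq\{g=0\}$ if and only if $\forall u,v\,(\psi(f,u,v)\to\psi(g,u,v))$.

(ii) By induction we translate each formula in variables $\bar f$ into a lattice formula about finitely many sets $\{t(\bar f)\geq0\}$, where the $t$ are rational linear forms. Only the quantifier $\exists g$ needs an argument. We may assume that the sets involving $g$ are $A_i=\{g\leq s_i\}$ and $B_i=\{g\geq s_i\}$ for finitely many linear forms $s_i$ in $\bar f$. It suffices to show that given closed sets $A_i,B_i$ arise from some $g\in C(X)$ if and only if, for all $i,j$,
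$$A_i\cup B_i=X,\qquad A_i\cap B_j\subseteq\{s_j\leq s_i\},\qquad A_i\cap B_j\cap\{s_i\leq s_j\}\subseteq B_i\cap A_j.$$

Necessity is clear. Conversely, at each point $x$ the sets prescribe the position of $g(x)$ relative to each $s_i(x)$. The conditions say that the set $I(x)$ of permitted values is a nonempty interval, possibly a point.

Let $y_0\in I(x_0)$ and let $\varepsilon>0$ be small. A strict prescription at $x_0$ remains in force near $x_0$, and there it is met by all of $[y_0-\varepsilon,y_0+\varepsilon]$. For the other indices, $s_i(x)$ lies in the interior of this interval when $x$ is near $x_0$. So moving a point of $I(x)$ to the nearest point of the interval keeps it in $I(x)$. Thus $I$ is lower semicontinuous. On a metrizable space, every lower semicontinuous map with nonempty convex values in $\mathbb R$ has a continuous selection [Michael1956, Theorem 3.1‴]. □

Let $\mathrm{MSO}(S2)$ be the power set of the binary tree $2^{<\omega}$, with inclusion and the two successor functions on atoms. Its theory is decidable [Rabin1969]. Branches are treated as sets of nodes.

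**3.2. Definition.** Fix $m$. Consider a subtree $T\subseteq2^{<\omega}$ without leaves, an element $\xi_\infty$ of its space $[T]$ of branches, and sets of nodes $E^0_{ab},E^1_{ab},F_{ab}$ for $1\leq a,b\leq m$.

An index $a$ **persists** from a node $s$ along a branch $\xi$ through $s$ if there are indices $a_n$, $n\geq|s|$, with $a_{|s|}=a$ and
$$\xi|n\in E^{\xi(n)}_{a_na_{n+1}}\quad\text{for all }n\geq|s|.$$
Define a reflexive symmetric relation $\sim$ on $[T]$ as follows. If $\xi$ passes through $s0$ and $\eta$ through $s1$, then $\xi\sim\eta$ means that there are $a,b$ such that $s\in F_{ab}$, $a$ persists from $s0$ along $\xi$, and $b$ persists from $s1$ along $\eta$.

These data form an **$m$-code** if $\sim$ is a closed equivalence relation with at least two classes. Then $[T]/{\sim}$ is a compactum. Removing the class of $\xi_\infty$ leaves the space **presented** by the code.

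The relation $\sim$ is definable in $\mathrm{MSO}(S2)$ from the data, and so is the property of being an $m$-code. The closed subsets of the presented space correspond to the closed $\sim$-saturated subsets of $[T]$ that contain $\xi_\infty$. Closed subsets of $[T]$ are given by subtrees without leaves. Hence *the lattice of the presented space is interpretable in $\mathrm{MSO}(S2)$, with the code as parameter, by formulas computable from $m$*.

**3.3. Proposition.** *Every space of width at most $k$ is homeomorphic to a space presented by a $(k+2)$-code.*

*Proof.* Take $Y_s,W_s$ from 2.5 and enumerate each $W_s$ as $w_s^1,w_s^2,\dots$ Let
$$T=\{s\mid Y_s\neq\emptyset\},\qquad E^i_{ab}=\{s\mid w^a_s=w^b_{si}\},\qquad F_{ab}=\{s\mid w_{s0}^a=w_{s1}^b\}.$$
For $\xi\in[T]$ let $\pi(\xi)$ be the point of $\bigcap_nY_{\xi|n}$. The map $\pi:[T]\to X^+$ is surjective by (D1). It is continuous, because the diameters of the $Y_{\xi|n}$ tend to $0$ by (D3) and compactness.

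By (D2), $a$ persists from $s$ along $\xi$ if and only if $w_s^a=\pi(\xi)$. If $\xi,\eta$ pass through $s0,s1$ and $\pi(\xi)=\pi(\eta)$, then this point lies in $W_{s0}\cap W_{s1}$. So $\sim$ is the kernel of $\pi$, and $[T]/{\sim}$ is homeomorphic to $X^+$. Choose $\xi_\infty\in\pi^{-1}(\infty)$. □

**3.4. Theorem.** *Let $k\geq1$.*

(i) *The theories of $\{C(X)\mid w(X)\leq k\}$ and $\{L(X)\mid w(X)\leq k\}$ are decidable, uniformly in $k$. This remains true if $X$ is required to be compact.*

(ii) *A sentence that holds in some $C(X)$ with $w(X)\leq k$ also holds in some $C(X')$ with $w(X')\leq k$ whose complete theory is decidable.*

*Proof.* By 3.1(ii) it suffices to treat lattice sentences $\sigma$.

(i) By 3.3, $\sigma$ holds for all spaces of width at most $k$ if and only if the lattice of every $(k+2)$-code satisfies "$w\leq k\to\sigma$". This is a sentence about $\mathrm{MSO}(S2)$, computable from $k$ and $\sigma$. The presented space is compact if and only if the class of $\xi_\infty$ is open, which is also expressible.

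(ii) The $(k+2)$-codes whose lattice satisfies "$w\leq k\ \&\ \sigma$" form a nonempty definable set. By Rabin's basis theorem [Rabin1972], it contains a tuple of regular sets. Regular sets are definable without parameters, so the corresponding lattice is decidable. □

## 4. Coding relations by closed sets

**4.1. Lemma.** *There is a lattice formula $\rho(x,y;\bar z)$ such that, in each of the following cases, every binary relation on $P$ is defined on $P$ by $\rho$ in $L(X)$ for suitable parameters.*

(i) *$X$ contains a copy of $\Gamma_r$, and $P=\{w_1,\dots,w_r\}$ is as in 2.2(iv).*

(ii) *$P$ is a discrete subspace of a continuum of convergence $K$ in $X$.*

*Proof.* Let $R\subseteq P^2$.

(i) Put $H=\bigcup H_i$ and $V=\bigcup V_j$. Choose $d_{ij}\in H_i\cap V_j$ and let $D=\{d_{ij}\mid(w_i,w_j)\in R\}$. Then $R$ is defined by the formula $\rho_1$ which says:

> For some $z\in D$, the points $x,z$ lie in a connected closed subset of $H$, and the points $y,z$ lie in a connected closed subset of $V$.

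(ii) Let $K=\lim K_n$ as in 2.2(iii), and let $F$ be the compact set $K\cup\bigcup K_n$. Suppose $R\neq\emptyset$, and list it as $(x_n,y_n)$ with each pair occurring infinitely often. Choose $a_n,b_n\in K_n$ whose distances from $x_n$ and $y_n$, respectively, tend to $0$. The sets $D=K\cup\{a_n\mid n\in\mathbb N\}$ and $D'=K\cup\{b_n\mid n\in\mathbb N\}$ are closed. Let $\rho_2$ say:

> For all open $U\ni x$ and $U'\ni y$, some connected closed set $Z\subseteq F\setminus K$ meets both $D\cap U$ and $D'\cap U'$.

Such a set $Z$ has positive distance from $K$. It therefore meets only finitely many $K_n$, and so lies in one of them. Hence, for $x,y\in P$, the formula says that $(x,y)$ is a cluster point of the sequence $(a_n,b_n)$, or equivalently of $(x_n,y_n)$. Since $P$ is discrete, this means $(x,y)\in R$.

Each of the two formulas defines the empty relation when its parameter $D$ is empty. So we can take $\rho=\rho_1\vee\rho_2$, with separate lists of parameters. □

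**4.2. Theorem.** *Let $\mathcal K$ be a class of spaces. The theory of $\{C(X)\mid X\in\mathcal K\}$ has a decidable subtheory if and only if the widths of the members of $\mathcal K$ have a finite bound. The same is true for $\{L(X)\mid X\in\mathcal K\}$.*

*Proof.* If there is a bound, apply 3.4. Otherwise, by 2.8, for every $r$ some member of $\mathcal K$ contains a continuum of convergence or a copy of $\Gamma_r$. By 4.1 and 3.1(i), fixed formulas with parameters then interpret every finite graph in some $L(X)$, and in some $C(X)$, with $X\in\mathcal K$.

Suppose $T$ is a decidable subtheory. Consider the sentences about graphs which, provably in $T$, hold in every graph given by these formulas. They form a decidable subtheory of the theory of finite graphs. But that theory is hereditarily undecidable [ELTT1965]. □

**4.3. Corollary.** *The following are equivalent for a space $X$.*

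(a) *$X$ has finite width.*

(b) *$X$ contains no continuum of convergence, and some wall does not embed into $X$.*

(c) *$L(X)$ is interpretable with parameters in $\mathrm{MSO}(S2)$.*

(d) *The theory of $C(X)$ has a decidable subtheory.*

*Proof.* (a)⇔(b) follows from 2.2 and 2.8, (a)⇔(d) from 4.2, and (a)⇒(c) from 3.3. Assume (c). The sentences that hold in all structures obtained by varying the parameters of the interpretation form a decidable subtheory of the theory of $L(X)$. So (a) holds by 4.2. □

By **second order arithmetic** we mean the structure $(\mathbb N,\mathcal P(\mathbb N),+,\cdot,\in)$.

**4.4. Proposition.** *Let $X$ be a compactum with an infinite linked subset. Then $L(X)$ and $C(X)$ interpret second order arithmetic with parameters, and its theory is many-one reducible to each of their theories.*

*Proof.* By 3.1(i) it suffices to treat $L(X)$. We look for an infinite set $P$ converging to a point $p\notin P$, on which two things are definable with parameters: an order of type $\omega$, and equicardinality of finite subsets.

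This is enough. Every subset of $P$ is the trace of a closed set, so we can quantify over subsets of $P$. Identify $P$ with $\mathbb N$. Then $a+b=c$ holds if and only if $b\leq c$ and the intervals $[0,a)$ and $[b,c)$ have the same size. Further, $a$ divides $b$ if and only if $b$ lies in every set that contains $0$ and is closed under adding $a$. Multiplication is obtained from $a^2+a=\operatorname{lcm}(a,a+1)$. Finally, it is a first order condition on the parameters that they define a model of the second order Peano axioms on a discrete set. These axioms are categorical, which gives the reduction of theories.

If $X$ has a continuum of convergence $K$, take any such $P\subseteq K$. By 4.1(ii) we can define an order on $P$ and quantify over bijections between its subsets.

Otherwise, by 2.6, there is an infinite set $W$ that is linked in a Peano continuum $Q\subseteq X$. We may assume that $W$ converges to a point $p\notin W$.

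*Equicardinality.* Let $P_1,P_2\subseteq W$ be finite and disjoint. If they have the same size, then by 2.7 and Menger's theorem they are matched by disjoint arcs. So they have the same size if and only if, for some closed set $E$, the relation of lying in a connected closed subset of $E$ is a bijection between them. For arbitrary finite sets compare $P_1\setminus P_2$ with $P_2\setminus P_1$.

*Order.* Some component $U$ of $Q\setminus\{p\}$ contains infinitely many points of $W$. Otherwise we could group the components into a separation of order $1$ with two points of $W$ in each side. Replace $W$ by $W\cap U$, and let
$$O_n=\{x\in Q\mid0<\operatorname{dist}(x,p)<1/n\}.$$
Almost all of $W$ lies in finitely many components of $O_n$. This is clear if $U\subseteq O_n$. If not, every component of $O_n$ inside $U$ has a boundary point at distance $1/n$ from $p$. Those that come closer to $p$ than $1/(2n)$ therefore meet the sphere of radius $1/(2n)$. By compactness and (T5), only finitely many components meet that sphere.

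We can thus choose distinct $u_1,u_2,\dots\in W$ such that $u_n$ and $u_{n+1}$ are joined by an arc $\alpha_n\subseteq O_n$. Choose $1=n_0<n_1<\dots$ such that $O_{n_{j+1}}$ misses $\alpha_n$ for all $n<n_j$. Put
$$M_j=\bigcup_{n_j\leq n<n_{j+1}}\alpha_n,\qquad v_j=u_{n_j},\qquad P=\{v_j\mid j\geq1\}.$$
The continua $M_j$ converge to $p$, and $M_j\cap M_l=\emptyset$ for $|j-l|\geq2$. For $j\geq1$ the point $v_j$ lies in $M_{j-1}$ and $M_j$, hence in no other $M_l$.

The sets $N_i=\{p\}\cup\bigcup_{j\equiv i\ (2)}M_j$ for $i=0,1$ are closed. Distinct $v_j,v_l\in P$ lie in a connected closed subset of $N_0\setminus\{p\}$ or of $N_1\setminus\{p\}$ if and only if $|j-l|=1$. From this relation the order on $P$ is definable by quantifying over subsets. □

## 5. Interpretability of arithmetic

To prove the converse of 4.4 we need a composition lemma. Fix $q\in\mathbb N$. A **piece** is a compactum $Z$ with a finite tuple of **marked** points. The **type** on $Z$ of a tuple of closed sets consists of the formulas of quantifier rank at most $q$ that are satisfied in $L(Z)$ by the marked points and the traces of the sets on $Z$. For tuples of bounded length there are only finitely many types.

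A **decomposition** of a compactum is a cover by pieces in which a point common to two pieces is marked in both. The cover must be finite, or else a sequence converging to a point that is marked in every piece. Two decompositions are **similar** if they have the same index set, their tuples of marked points have the same lengths, and the same coincidences hold among the marked points.

**5.1. Lemma.** *Let $(Z_i)$ and $(Z_i')$ be similar decompositions of $Y$ and $Y'$. Let $x,x'$ be tuples of closed sets such that, for each $i$, the type of $x$ on $Z_i$ is the type of $x'$ on $Z'_i$. Then the type of $x$ on $Y$ is the type of $x'$ on $Y'$. Here any finitely many of the marked points may stay marked in $Y$, and the corresponding ones in $Y'$.*

*Proof.* Play the Ehrenfeucht–Fraïssé game on all pieces at once. The traces of a closed set $F\subseteq Y$ receive answers in the $Z_i'$. The answers respect marked points, so they agree on overlaps.

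Their union is closed. This is clear if the cover is finite or if $F$ contains the limit point. In the remaining case almost all traces are empty, and so are their answers. Moves in $Y'$ are treated in the same way, and inclusions can be checked piece by piece. □

**5.2. Theorem.** *The following are equivalent for a compactum $X$, where interpretations may use parameters.*

(a) *$X$ has an infinite linked subset.*

(b) *$L(X)$ interprets second order arithmetic.*

(c) *$L(X)$ interprets $(\mathbb N,+,\cdot)$.*

*Proof.* By 4.4 only (c)⇒(a) remains. Assume that (c) holds and (a) fails.

We have a definable set of tuples in $L(X)^m$, called *names*, and a surjection $\nu$ from the names onto $\mathbb N$. The relation $\nu(x)=\nu(y)$ is definable. So is the relation $\beta(x,y,z)$ which says that $(\nu(x),\nu(y))$ belongs to the finite set of pairs with Gödel number $\nu(z)$.

Let $q$ bound the quantifier ranks of these three definitions. The parameters are tacitly included in all types. Let $t=t(d)$ bound the number of types of at most $3m$ closed sets on pieces with at most $2d$ marked points.

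*Step 1. One side of each separation carries boundedly much information.*

Let $(A,B)$ be a separation of order at most $d$, with $A\cap B$ marked in both sides. Write names as pairs $(a,b)$ of traces on $A$ and $B$. By 5.1, replacing $a$ by a trace of the same type turns a name into a name. Call $A$-traces $a,a'$ of names *equivalent* if they have the same type and $\nu(a,b)=\nu(a',b)$ whenever $(a,b)$ is a name. Define equivalence of $B$-traces symmetrically. We claim that one side has at most $c(d)=t^{t+1}$ classes.

For fixed $a,a'$, whether $\nu(a,b)=\nu(a',b)$ depends only on the type of $b$. So the class of $a$ is determined by its type and by the values $\nu(a,b)$ for at most $t$ chosen traces $b$. If $A$ has more than $t^{t+1}$ classes, there are therefore names $x_i=(a_i,b)$, $0\leq i\leq t$, with a common $B$-trace and distinct values. If $B$ also has more than $t^{t+1}$ classes, there are likewise names $y_j=(a,b_j)$, $0\leq j\leq t$, with distinct values.

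Choose $z$ with $\beta(x_i,y_j,z)\iff i=j$. For some $i\neq j$, the triples $(a_i,a,z\cap A)$ and $(a_j,a,z\cap A)$ have the same type on $A$. Then $(x_i,y_i,z)$ and $(x_j,y_i,z)$ have the same type on $X$ by 5.1, a contradiction.

*Step 2. The other sides shrink to a point.*

Call a closed set $Z$ *small* if some set of names, containing a name for every number, has only finitely many traces on $Z$. Finite sets and closed subsets of small sets are small, and $X$ is not small.

Suppose the side $A$ of $(A,B)$ has finitely many classes and $Z$ is small. Then $A\cup Z$ is small: replace the $A$-trace of each name by a fixed representative of its class, which changes neither its value nor its $B$-trace. With Step 1 it follows that every separation has exactly one small side, and that this side has at most $c(d)$ classes if the order is at most $d$.

Call $(A,B)$ *good* if $A$ is small. If $(A,B)$ and $(A',B')$ are good, then so are the separations
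$$(A\cup A',B\cap B')\quad\text{and}\quad(A\cap A',B\cup B').\tag{$*$}$$
By compactness the second sides of the good separations have a common point $p$. For $u\neq p$, 2.4 gives a separation $(A,B)$ with $u\notin B$ and $p\notin A$. It is good, because $(B,A)$ is not. By compactness again, every neighbourhood of $p$ contains the second side of a good separation.

*Step 3. They do so with bounded order.*

Call a finite set $W$ *free* if $|W\cap A|\leq|A\cap B|$ for all good $(A,B)$. Free sets are linked. Since (a) fails, there is a maximal free set $W$. Put $d=|W|$. Call a good separation *tight* if $|W\cap A|=|A\cap B|$; its order is then at most $d$.

Every point $u$ lies in the small side of a tight separation. For $u\notin W$ this follows from maximality, and for $u\in W$ take $(\{u\},X)$. The orders of the two separations in $(*)$ add up to $|A\cap B|+|A'\cap B'|$. The numbers of points of $W$ in their small sides add up to $|W\cap A|+|W\cap A'|$. So if $(A,B)$ and $(A',B')$ are tight, then both separations in $(*)$ are tight. Consequently every finite set lies in the small side of a tight separation.

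Given a good $(A',B')$, choose a tight $(A,B)$ with $(A'\cap B')\cup\{p\}\subseteq A$. Then $(A\cup A',B\cap B')$ is good, and the intersection of its sides contains $p$ and is contained in $A\cap B$.

Using this and Step 2, we choose inductively good separations $(A_n,B_n)$ of order at most $d$ with
$$A_n\subseteq A_{n+1},\qquad B_n\supseteq B_{n+1},\qquad A_n\cap B_{n+1}=\{p\},\qquad\operatorname{diam}B_n\to0.$$
For the third condition it suffices to make $B_{n+1}$ miss the finite set $(A_n\cap B_n)\setminus\{p\}$. After passing to a subsequence, the sets $S_n=A_n\cap B_n$ all have the same size. Enumerate each of them with $p$ first.

For $i<j$ let $Z_{ij}$ be the piece $B_i\cap A_j$, with $S_i$ and $S_j$ marked. Any increasing sequence $0=i_0<i_1<\dots$ gives a decomposition $A_0,Z_{i_0i_1},Z_{i_1i_2},\dots$ of $X$, and all these decompositions are similar.

*Step 4. There are uncountably many values.*

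Take $c(d)\,t+1$ names with distinct values. By Ramsey's theorem we may thin out the sequence $(A_n,B_n)$ so that the joint type of these names on $Z_{ij}$ is the same for all $i<j$. Two of them, $x$ and $y$, have equivalent traces on $A_1$ and the same type on $Z_{01}$. They then have the same type on every $Z_{ij}$, and in particular they agree on every $S_i$.

For $I\subseteq\mathbb N_+=\{1,2,\dots\}$, let $x_I$ agree with $y$ on $Z_{i,i+1}$ for $i\in I$, and with $x$ elsewhere. As in the proof of 5.1 this is a tuple of closed sets, and by 5.1 it is a name. We have $x_\emptyset=x$. Also $\nu(x_{\mathbb N_+})=\nu(y)$, by the equivalence of the traces on $A_1$.

Call a pair $I\subseteq J\subseteq\mathbb N_+$ *admissible* if $J\setminus I=\{j_1<j_2<\dots\}$ is infinite and contains no two consecutive numbers. For such a pair use the decomposition
$$A_0,\quad Z_{0,j_1},\quad Z_{j_1,j_1+1},\quad Z_{j_1+1,j_2},\quad Z_{j_2,j_2+1},\quad\dots$$
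On $A_0$ the pair $(x_I,x_J)$ is $(x,x)$. On each $Z_{j_l,j_l+1}$ it is $(x,y)$. On each remaining piece $x_I$ and $x_J$ coincide, and by 5.1 the pair has the same type there as $(x,x)$. So the sequence of types does not depend on the admissible pair. By 5.1, neither does the truth of $\nu(x_I)=\nu(x_J)$.

Let $O$ be the set of odd numbers. Both $(\emptyset,O)$ and $(O,\mathbb N_+)$ are admissible, and $\nu(x_\emptyset)\neq\nu(x_{\mathbb N_+})$. Hence $\nu(x_I)\neq\nu(x_J)$ for every admissible pair. Identifying $O$ with $\mathbb Q$, Dedekind cuts give an uncountable chain of subsets of $O$ with infinite differences. So $\nu$ takes uncountably many values, a contradiction. □

## 6. Applications

**6.1. Application I.** *Let $\Delta$ be a finite graph. The theory of all $C(X)$, where $X$ is a Peano continuum containing no copy of $\Delta$, is decidable if and only if $\Delta$ is planar of maximum degree at most $3$. In particular the theory of all $C(X)$ with $X$ a dendrite is decidable.*

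*Proof.* If $\Delta$ is not planar or has a vertex of degree at least $4$, then the class contains all walls, and 4.2 applies.

Otherwise the widths are bounded by 2.8(ii). Among compacta the class is defined by a lattice sentence. Indeed, connectedness and local connectedness are expressible, and the arcs are the continua with exactly two non-cut points [Nadler1992]. Now apply 3.4(i) and 3.1(ii). Dendrites are the case where $\Delta$ is a triangle. □

**6.2. Application II.** *If $X$ is a post-critically finite self-similar set, then $C(X)$ is decidable.*

This covers the interval, the Sierpiński gasket and the Vicsek set. Bartholdi [Bartho2020] proved an analogue for self-similar graphs.

*Proof.* Here $X=f_1(X)\cup\dots\cup f_N(X)$ with injective contractions $f_i$. The hypothesis implies that the address map $\pi:\{1,\dots,N\}^\omega\to X$ identifies only finitely many pairs $(\xi,\eta)$ with different first letters, and that these words are eventually periodic, see [Kigami2001]. By injectivity, the identified pairs of distinct words are exactly the pairs $(s\xi,s\eta)$ with $s$ a finite word. So the kernel of $\pi$ is definable without parameters in the monadic structure of the $N$-ary tree, which is decidable [Rabin1969]. As in 3.2, $L(X)$ is interpretable there without parameters. □

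**6.3. Application III.** *Let $X$ be a homogeneous compactum. If $X$ is finite, a Cantor set or a finite disjoint union of circles, then $C(X)$ is decidable. In all other cases $C(X)$ interprets second order arithmetic.*

*Proof.* Decidability follows from 3.1(ii) and Rabin's results for the Cantor set and the interval. By 4.4 it remains to show that $X$ is in the list if it has no infinite linked subset. If $X$ is totally disconnected, then it is finite or perfect, and we are done.

Otherwise all components are nondegenerate. There are only countably many, by the proof of 2.6. By Baire's theorem and homogeneity they are open, so there are finitely many. Each is a homogeneous Peano continuum, of dimension one by 2.4. By Anderson's theorem [Anders1958], such a continuum is a circle or the Menger curve. The Menger curve contains a continuum of convergence, so it is excluded. □

**6.4. Application IV.** *Let $K\subseteq\mathbb C$ be a continuum with connected complement, for example a connected filled Julia set or the Mandelbrot set. If $K$ is locally connected, then the theory of $C(\partial K)$ has a decidable subtheory. If not, then this theory is hereditarily undecidable and $C(\partial K)$ interprets second order arithmetic.*

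*Proof.* The set $\partial K$ is a continuum, and it is locally connected if and only if $K$ is [Milnor2006, Theorem 17.14]. It contains no theta curve: one of the three arcs would pass through the domain enclosed by the other two, and that domain lies in the interior of $K$. In the locally connected case apply 6.1. In the other case apply (T4), 4.3 and 4.4. □

**6.5. *Examples.***

(i) The $\sin(1/x)$-curve, the Sierpiński carpet, the solenoids and the pseudo-arc are one-dimensional and contain continua of convergence. So their $\ell$-groups interpret second order arithmetic.

(ii) Let $X$ be the one point compactification of the disjoint union of all walls. Its width is infinite. A linked set lies in one component and has at most three points in the interior of each edge, so it is finite. Thus $L(X)$ is hereditarily undecidable and does not interpret $(\mathbb N,+,\cdot)$.

(iii) In 4.3(d) one cannot ask for decidability of the complete theory. Given $S\subseteq\mathbb N$, attach $n+1$ arcs of length $2^{-n}$ to the point $2^{-n-1}$ of $[0,1]$, for each $n\in S$. The result is a dendrite $X$, so it has finite width. It has a point whose complement has exactly $n+3$ components if and only if $n\in S$. Hence $S$ is reducible to the theory of $C(X)$.

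Two questions are left open. One is the classification of Polish spaces that are not locally compact. The other is whether 5.2(c)⇒(a) remains true with $C(X)$ in place of $L(X)$; the translation in 3.1(ii) is not an interpretation of structures and does not settle this.
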